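# Mass exchange of multidimensional localized solitons and the Robinson–Schensted–Knuth shape

Claude

*Autonomous unpublished manuscript*

**Abstract.** The localized solitons of the Davey–Stewartson I equation exchange mass when they collide. We determine the outcome for an arbitrary $M\times N$ array of heavy solitons and for both signs of the nonlinearity. It is governed by the Robinson–Schensted–Knuth shape of the incoming mass matrix. For one sign the solitons typically fuse into $\min(M,N)$ heavy ones, whose masses are the parts of this shape. Away from resonances the law holds for all phases, up to an explicit boundary term and an exponentially small error. For the other sign and generic boundaries, the outgoing masses typically form a Hankel matrix of differences of the parts. Up to bounded errors, the shape is the only constraint linking nonresonant incoming and outgoing masses.

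## 1 Introduction

### 1.1 Special features of heavy solitons

In one dimension a soliton leaves a collision with the mass it brought in. The localized solitons of the Davey–Stewartson I (DSI) equation, discovered in [1] and also called dromions, do not. They sit at the crossings of $M$ tracks $u=\mathrm{const}$ and $N$ tracks $v=\mathrm{const}$, whose motion is imposed by the boundary data.

Boiti, Martina and Pempinelli [2] construct the $N^2$-soliton solution and compute its asymptotic masses for $N=2$. They find creation and annihilation of solitons for special parameters. One would like to know, for any number of solitons, which outgoing masses can follow from given incoming ones, and which typically do. We answer this question for large masses.

At $t=-\infty$, and again at $t=+\infty$, number the tracks in order of increasing $u$ and increasing $v$. Write the mass $\iint|q|^2du\,dv$ of the soliton at crossing $(i,j)$ as $4m^\mp_{ij}$. We call $m^-$ and $m^+$ the incoming and outgoing mass matrices, and put $n=\min(M,N)$.

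Let $\sigma=\pm1$ be the sign in the equation. For $\sigma=-1$, a *chain* is a set of cells of the matrix lying on a path that moves down and to the left. For $\sigma=+1$ the path moves down and to the right. Define
$$
G_k(m)=\text{largest total mass of a union of $k$ chains},\qquad \ell_k=G_k-G_{k-1}. \tag{1.1}
$$
Thus $G_n$ is the total mass and $\ell_k=0$ for $k>n$. By Greene's theorem [9], $(\ell_1,\dots,\ell_n)$ is the Robinson–Schensted–Knuth (RSK) *shape* of $m$, with the columns reversed when $\sigma=-1$.

We prove the following three laws. Their errors stay bounded however large the masses are.

* Away from resonances $m^-$ and $m^+$ have the same shape. Conversely, any two matrices of the same shape are joined by a collision (Theorem 1).
* For $\sigma=-1$ and any boundaries, $m^+_{ij}\approx\delta_{ij}\,\ell_i(m^-)$ for most incoming phases (Theorem 2).
* For $\sigma=+1$ and generic boundaries, $m^+_{ij}\approx\ell_{d+1}(m^-)-\ell_{d+2}(m^-)$ for most incoming phases, where $d=M-i+N-j$ (Theorem 3).

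For example, when $\sigma=-1$, an $N\times N$ array of solitons of equal large mass $L$ typically fuses into $N$ solitons of masses $(2N-1)L,\ (2N-3)L,\dots,L$.

Throughout, parallel tracks have distinct velocities. We do not classify all collisions between resonant mass matrices.

### 1.2 Guide to earlier work

The role of the boundaries and the inelasticity of the collisions were clarified by Fokas and Santini [3] and Santini [4]. General multi-dromion solutions and their asymptotics were studied by Hietarinta and Hirota [5], Gilson and Nimmo [6], and Martínez Alonso and Medina Reus [7]. These works express the asymptotic solitons through the parameters of the solution. Sections 1.3 and 2.1 are known in substance from them and from [2], and are rederived to fix normalizations. To our knowledge, the three laws above are new.

Two tools come from other fields. The network of Section 2.2 is a form of the Schur parametrization of contractions [8]. The approximation of singular values of a planar network by heaviest families of paths was developed by Alekseev, Podkopaeva and Szenes for the Horn problem [10]. We need a version in which paths may share a vertex and resonant masses are allowed, and we prove it directly.

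The description of the RSK shape by disjoint paths is standard [9, 11]. Greene's invariants also occur in discrete soliton systems of box–ball type [12].

### 1.3 The Davey–Stewartson I equation

In the conventions of [2], the equation is
$$
iq_t+q_{uu}+q_{vv}+(A^{(1)}-A^{(2)})q=0,
$$
$$
A^{(1)}=a^{(1)}(v,t)-\frac\sigma2\int_{-\infty}^u(|q|^2)_v\,du',\qquad
A^{(2)}=a^{(2)}(u,t)+\frac\sigma2\int_{-\infty}^v(|q|^2)_u\,dv'. \tag{1.2}
$$

Take $\mu_1,\dots,\mu_M$ in the upper half plane with $\operatorname{Re}\mu_1>\dots>\operatorname{Re}\mu_M$. Take a positive definite matrix $C=RR^\dagger$, with $R$ upper triangular with positive diagonal. Let $f$ be the column with entries $f_r=e^{i\mu_ru-i\mu_r^2t}$, and set
$$
W=\int_u^\infty\bar ff^Tdu',\qquad P=(1+R^\dagger WR)^{-1},\qquad X^T=f^TRP .
$$
Then $P_u=\bar XX^T$ and $P_t=i(\bar XX_u^T-\bar X_uX^T)$, and $P$ increases from $0$ to $1$ along the $u$ axis.

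The same construction in $v$, with data $\nu_1,\dots,\nu_N$ and $D$, gives $\tilde f,\tilde W,\tilde P$ and a column $Y$. Put $Q=\tilde P^T$, so that $Q_v=YY^\dagger$. The boundaries are
$$
a^{(1)}=2\partial_v^2\ln\det(1+D\tilde W),\qquad a^{(2)}=-2\partial_u^2\ln\det(1+CW).
$$

Let $K$ be any $M\times N$ matrix, with $\|K\|<1$ if $\sigma=+1$. The multi-soliton solution is
$$
q=2X^T\mathcal GY,\qquad \mathcal G=K(1-\sigma QK^\dagger PK)^{-1},\qquad \Delta=\det(1-\sigma QK^\dagger PK). \tag{1.3}
$$
For $M=N$, the matrix $K$ corresponds to a normalized inverse of the matrix $\rho$ of [2].

We verify (1.3) by the usual binary Darboux computation. Suppose that $i\phi_t+\phi_{uu}=a\phi$, $\Pi_u=\bar\phi\phi^T$ and $\Pi_t=i(\bar\phi\phi_u^T-\bar\phi_u\phi^T)$. Suppose also that $\mathcal G,\mathcal A,\Delta$ are functions of $\Pi$ with
$$
d\mathcal G=\mathcal A\,d\Pi\,\mathcal G,\qquad d\mathcal A=\mathcal A\,d\Pi\,\mathcal A,\qquad d\ln\Delta=-\operatorname{tr}\mathcal A\,d\Pi .
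$$
Put $\chi=\phi^T\mathcal G$ and $\omega=\phi^T\mathcal A\bar\phi=-\partial_u\ln\Delta$. Then
$$
\chi_{uu}=\phi_{uu}^T\mathcal G+\omega\phi_u^T\mathcal G+(\phi_u^T\mathcal A\bar\phi+\omega^2+\omega_u)\chi,\qquad
i\chi_t=i\phi_t^T\mathcal G-\omega\phi_u^T\mathcal G+(\phi^T\mathcal A\bar\phi_u)\chi ,
$$
so $i\chi_t+\chi_{uu}=(a+2\omega_u)\chi$.

The choice $(\phi,\Pi,\mathcal G,\mathcal A)=(f,-W,RP,RPR^\dagger)$ gives $iX_t+X_{uu}=a^{(2)}X$. Next take $(X,P,\mathcal G,\sigma\mathcal GQK^\dagger)$ with $Q$ frozen, and then its transposed analogue in $v$. Adding the two contributions gives the evolution equation in (1.2), with
$$
A^{(1)}=a^{(1)}+2\partial_v^2\ln\Delta,\qquad A^{(2)}=a^{(2)}-2\partial_u^2\ln\Delta .
$$
Finally, $\partial_v(\mathcal GQK^\dagger)=\mathcal GYY^\dagger\mathcal G^\dagger$ gives $|q|^2=-4\sigma\partial_u\partial_v\ln\Delta$, and the other two relations in (1.2) follow.

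## 2 Solitons via a planar network

We write $[i]=\{1,\dots,i\}$. The sets of the last $k$ elements of $[M]$ and of $[N]$ are $I_k$ and $J_k$. The submatrix of $K$ with rows $I$ and columns $J$ is $K_{I,J}$, and $\Omega$ is the permutation matrix that reverses order.

### 2.1 Incoming and outgoing solitons

Let $\Delta_{ij}=\det(1-\sigma K_{[i],[j]}^\dagger K_{[i],[j]})$, with $\Delta_{ij}=1$ if $i=0$ or $j=0$. Write $K_{[i],[j]}=\begin{pmatrix}K_0&b\\ a&K_{ij}\end{pmatrix}$ and define
$$
w=K_{ij}+\sigma aK_0^\dagger(1-\sigma K_0K_0^\dagger)^{-1}b,\quad
\alpha^2=\frac{\Delta_{i,j-1}}{\Delta_{i-1,j-1}},\quad
\beta^2=\frac{\Delta_{i-1,j}}{\Delta_{i-1,j-1}},\quad
z_{ij}(K)=\frac w{\alpha\beta}, \tag{2.1}
$$
with $\alpha,\beta>0$. Put $m_{ij}(K)=-\sigma\ln(1-\sigma|z_{ij}|^2)$.

Call a unitary $M\times M$ matrix $U$ *admissible* if $\det U_{I_k,[k]}\ne0$ for all $k$. By unitarity, this is equivalent to $\det U_{[k],I_k}\neq0$ for all $k$. Admissible matrices are dense in the unitary group.

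**Proposition 1.** *As $t\to-\infty$, $q$ is a sum of $MN$ one-soliton solutions and a remainder that tends to zero in $L^2$. The soliton $(i,j)$ has $m^-_{ij}=m_{ij}(K)$. Its phase is $\varphi_{ij}=\arg z_{ij}(K)$, up to a constant fixed by the boundaries. Moreover,*
$$
\sum_{r\le i,\ s\le j}m_{rs}(K)=-\sigma\ln\Delta_{ij}. \tag{2.2}
$$
*The same holds as $t\to+\infty$, with $K$ replaced by*
$$
K^+=UKV^T, \tag{2.3}
$$
*where $U,V$ are admissible and depend only on $C,D$ respectively. Every admissible pair occurs, up to diagonal unitary factors on the left. If $C$ and $D$ are diagonal, then $U=\Omega$ and $V=\Omega$.*

*Proof.* Let $t\to-\infty$ with $u-2t\operatorname{Re}\mu_i$ bounded. Then $f_r\to0$ for $r<i$ and $f_r\to\infty$ for $r>i$.

We have $W=\bar F\Gamma F$, with $F=\operatorname{diag}f$ and $\Gamma$ constant and positive definite. Let $Z=\operatorname{diag}(1_i,Z')$, where $Z'$ is the lower right block of $FR$ of size $M-i$. Since $R$ is triangular,
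$$
Z^{-1}=\operatorname{diag}(1_i,0)+o(1),\qquad S:=FRZ^{-1}=\operatorname{diag}(0_{i-1},R_{ii}f_i,1_{M-i})+o(1).
$$
With $\Xi=(Z^{-\dagger}Z^{-1}+S^\dagger\Gamma S)^{-1}$, we have $P=Z^{-1}\Xi Z^{-\dagger}$ and $X^T=(1,\dots,1)S\,\Xi Z^{-\dagger}$. Inverting the limiting block matrix gives
$$
P=\operatorname{diag}(1_{i-1},p,0)+o(1),\qquad X=\theta f_i\,p\,e_i+o(1),\qquad p=(1+\gamma|f_i|^2)^{-1}.
$$
Here $\gamma>0$ and $\theta$ are constants, and $|\theta f_ip|^2=p_u$ because $P_u=\bar XX^T$. The same holds for $Q,Y$ along the $j$-th track, with $\tilde p,\tilde\gamma,\tilde\theta$.

Insert these limits and restrict to the first $i$ rows and $j$ columns of $K$. The matrix $\begin{pmatrix}P^{-1}&K\\ \sigma K^\dagger&Q^{-1}\end{pmatrix}$ has determinant $\Delta/(p\tilde p)$, and the upper right block of its inverse is $-P\mathcal GQ$. Its Schur complement on the last row index and the last column index of $K$ is
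$$
\begin{pmatrix}p^{-1}+\alpha^2-1&w\\ \sigma\bar w&\tilde p^{-1}+\beta^2-1\end{pmatrix}.
$$
Taking $p=\tilde p=1$ gives $\Delta_{ij}\Delta_{i-1,j-1}=\Delta_{i,j-1}\Delta_{i-1,j}(1-\sigma|z_{ij}|^2)$, which is (2.2). Inverting the Schur complement gives
$$
q=\frac{2\theta\tilde\theta\,z_{ij}\,(f_i/\alpha)(\tilde f_j/\beta)}{(1+\gamma|f_i/\alpha|^2)(1+\tilde\gamma|\tilde f_j/\beta|^2)-\sigma|z_{ij}|^2}+o(1).
$$
This is a translate of (1.3) with $M=N=1$ and $K=z_{ij}$, and its mass is $4m_{ij}$. By (2.2) these masses add up to the total mass $-4\sigma\ln\Delta_{MN}$. Hence the remainder tends to zero in $L^2$.

For $t\to+\infty$ the order of the tracks is reversed. Factor $\Omega C\Omega=R'R'^\dagger$ as before. Then $U=R'^{-1}\Omega R$ is unitary, and the reversed data give $P'=UPU^\dagger$ and $X'^T=X^TU^\dagger$. Defining $V$ in the same way from $D$, we recover (1.3) with $K^+$ in place of $K$.

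The lower left minors of $R'^{-1}\Omega R$ are nonzero, so $U$ is admissible. Conversely, by the Bruhat decomposition, an admissible $U$ is a diagonal unitary matrix times some $R'^{-1}\Omega R$. The choice $C=RR^\dagger$ produces the latter. ∎

### 2.2 The network

We now invert the map $K\mapsto z$. Take $M$ horizontal wires numbered downwards and $N$ vertical wires numbered rightwards. Signals travel to the left and down. The cell $(i,j)$ transforms the horizontal and vertical signals $(\xi,\eta)$ into
$$
\xi'=c\,\xi+z\,\eta,\qquad \eta'=-\sigma\bar z\,\xi+c\,\eta,\qquad z=z_{ij},\quad c=c_{ij}=\sqrt{1-\sigma|z_{ij}|^2}, \tag{2.4}
$$
where $|z_{ij}|<1$ if $\sigma=+1$. Define $T(z)$ and $K(z)$ by $\xi_{\rm left}=T\xi_{\rm right}+K\eta_{\rm top}$.

**Proposition 2.** *The maps $z\mapsto K(z)$ and $K\mapsto z(K)$ are inverse to each other. Hence the incoming masses and phases can be prescribed freely, and they determine the solution.*

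*Proof.* Each cell preserves $|\xi|^2+\sigma|\eta|^2$, so
$$
TT^\dagger=1-\sigma KK^\dagger. \tag{2.5}
$$
The matrix $T$ is triangular, with $T_{ii}=\prod_jc_{ij}>0$. In particular $\|K\|<1$ if $\sigma=+1$.

The corner $K_{[i],[j]}$ is the matrix of the subnetwork $[i]\times[j]$. Therefore $\Delta_{ij}=\prod_{r\le i,s\le j}c_{rs}^2$. It follows that $\alpha=\prod_{s<j}c_{is}$, $\beta=\prod_{r<i}c_{rj}$ and $|w|=\alpha\beta|z_{ij}|$.

Within this corner only the entry $K_{ij}$ depends on $z_{ij}$, and it does so through the single term $\alpha\beta z_{ij}$. So $w-\alpha\beta z_{ij}$ is independent of $z_{ij}$. It vanishes at $z_{ij}=0$, which proves $z(K(z))=z$. Finally, $K\mapsto z$ is injective, since (2.1) determines the entries of $K$ recursively. ∎

The case $\sigma=+1$ can be brought to the same form as $\sigma=-1$. Solving (2.4) for $(\xi,\eta')$ gives
$$
\xi=(\xi'-z\eta)/c,\qquad \eta'=(\eta-\bar z\xi')/c .
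$$
This is a cell of type $\sigma=-1$ with parameter $-z/c$, in which the horizontal signal travels to the right. Its mass is unchanged, because $1+|z/c|^2=e^{m_{ij}}$. The resulting *mirror network* has matrices
$$
\hat T=T^{-1},\qquad \hat K=-T^{-1}K. \tag{2.6}
$$
This explains the two orientations in (1.1).

### 2.3 Minors and lattice paths

In this subsection $\sigma=-1$ and $1\le k\le n$. Everything applies to the mirror network after reversing the columns. Note that $c_{ij}^2=e^{m_{ij}}$ and $|z_{ij}|^2=e^{m_{ij}}-1$.

A *$k$-band* is a union of $k$ disjoint paths with steps down or left, the $r$-th going from $(1,N+1-r)$ to $(M+1-r,1)$. It has $L_k=k(M+N-k)$ cells. The band determines its paths, since they meet each line $i-j=\mathrm{const}$ in a fixed order. The following fact is classical.

**Lemma 1.** *Every union $S$ of $k$ chains lies in a $k$-band.*

*Proof.* Let $h_0(i,j)$ be the greatest length of a sequence in $S\cap\{r\ge i,\ s\ge j\}$ that increases strictly in both coordinates. A chain contains at most one term of such a sequence, so $h_0\le k$. Put
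$$
h(i,j)=\max\bigl\{h_0(i,j),\ \min(M+1-i,\ N+1-j,\ k+1-\min(i,j))\bigr\}.
$$
This function is nonincreasing in $i$ and $j$, and it vanishes for $i=M+1$ or $j=N+1$. It satisfies $h(i,j)\le h(i+1,j+1)+1$, with equality on $S$.

For $r\le k$, the set $\{h\ge r\}$ is a Young diagram whose first row has length $N+1-r$ and whose first column has length $M+1-r$. Its rim $\{h(i,j)\ge r>h(i+1,j+1)\}$ is a path with the required endpoints. The inequality above shows that the $k$ rims are disjoint, and the equality shows that they cover $S$. ∎

Thus $G_k$ is the mass of a heaviest $k$-band.

By the Cauchy–Binet formula, a $k\times k$ minor of the input–output matrix of the network is a sum over *configurations*. A configuration is a set of occupied edges, prescribed on the boundary, with as many edges entering each cell as leaving it. Up to sign, its weight is the product over the cells of the following factors:

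* $1$ for an empty cell;
* $c^2-|z|^2=1$ for a doubly occupied cell;
* $c$ for a singly occupied cell crossed straight;
* $z$ or $\bar z$ for a singly occupied cell where the path turns.

We need three properties.

**(i)** The singly occupied cells lie on $k$ paths. So there are at most $L_k$ of them, and the weight has modulus at most $e^{G_k/2}$. For given inputs there are at most $2^{L_k}$ configurations, since a choice is made only at singly occupied cells. The same holds for given outputs.

**(ii)** Suppose all $m_{ij}\ge m_0>0$. A configuration whose singly occupied cells form a heaviest band has squared modulus at least $e^{G_k}(1-e^{-m_0})^{L_k}$.

**(iii)** A weight depends on the phases through a monomial $\exp(i\sum\epsilon_{ij}\varphi_{ij})$ with $\epsilon_{ij}\in\{0,\pm1\}$. The occupation of a wire changes exactly where $\epsilon_{ij}\neq0$. So once the state of one end of each wire is given, the monomial determines the configuration.

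The next lemma controls cancellations between monomials.

**Lemma 2.** *Let $p$ be a linear combination of the monomials in (iii), and let $a\ne0$ be one of its coefficients. Then $|p|^2\ge e^{-y}|a|^2$ outside a fraction at most $2^{MN}e^{-y/8}$ of the torus of phases.*

*Proof.* In one variable, $|p|=|a_0|\prod_r|e^{i\varphi}-w_r|$, with at most two factors. Every coefficient is bounded by $|a_0|\prod_r(1+|w_r|)$, while
$$
|e^{i\varphi}-w_r|\ge(1+|w_r|)\,\bigl|\sin\tfrac12(\varphi-\arg w_r)\bigr| .
$$
The mean of $|\sin\frac12\varphi|^{-1/2}$ is at most $2$. By the Cauchy–Schwarz inequality, the mean of $|p|^{-1/4}$ is therefore at most $2|a|^{-1/4}$.

Integrating over the $MN$ phases one at a time gives the bound $2^{MN}|a|^{-1/4}$ in general. Markov's inequality finishes the proof. ∎

The *gap* $g(m)$ is the largest number $g$ with two properties. All $m_{ij}\ge g$, and for each $k$ one $k$-band outweighs every other by at least $g$. We speak of a resonance when two heaviest bands have nearly equal masses.

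**Lemma 3.** *With $g=g(m)$ and constants depending only on $M,N$,*
$$
|\det K_{I_k,J_k}|=e^{G_k/2}\bigl(1+O(e^{-g/2})\bigr).
$$
*All other $k\times k$ minors of $K$ are $O(e^{(G_k-g)/2})$, and $G_k-G_{k-1}\ge g$.*

*Proof.* By Lemma 1, a union of $k$ chains other than the heaviest band lies in a lighter band or is a proper subset of the heaviest one. In both cases its mass is at most $G_k-g$. This applies in particular to every $(k-1)$-band.

A path from the top of column $j$ to the left end of row $i$ visits $i+j-1$ cells. So $k$ such paths visit $L_k$ distinct cells only if they are disjoint and join $J_k$ to $I_k$. Hence exactly one configuration has the heaviest band as its set of singly occupied cells, and it contributes to $\det K_{I_k,J_k}$. Its weight has modulus $e^{G_k/2}(1+O(e^{-g}))$. Every other weight has modulus at most $e^{(G_k-g)/2}$. ∎

### 2.4 The exact invariants

Let $\sigma=\pm1$ again, and let $s_1\ge\dots\ge s_n$ be the singular values of $K$. By (2.3), the quantities
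$$
\Lambda_k=-\sigma\sum_{r\le k}\ln(1-\sigma s_r^2),\qquad k=1,\dots,n,
$$
are the same for $K$ and $K^+$. They depend on both the masses and the phases. The next estimates compare them with the masses alone.

**Proposition 3.** *For all masses and phases,*
$$
\Lambda_k\le G_k+L_k\ln4. \tag{2.7}
$$
*There is $g_0=g_0(M,N)$ such that, if $g=g(m)\ge g_0$, then for all phases*
$$
\Lambda_k=G_k+O(e^{-g/2}). \tag{2.8}
$$

*Proof.* Let $\sigma=-1$. By (2.5), $\Lambda_k=2\ln\|\wedge^kT\|$. By (i), all absolute row sums and column sums of $\wedge^kT$ are at most $2^{L_k}e^{G_k/2}$. The Schur test gives (2.7).

Lemma 3 gives $s_1\cdots s_k=\|\wedge^kK\|=e^{G_k/2}(1+O(e^{-g/2}))$. Hence $s_k^2\ge e^g/2$ for large $g$, and (2.8) follows.

For $\sigma=+1$, (2.5) and (2.6) give $1+\hat K\hat K^\dagger=\hat T\hat T^\dagger=(T^\dagger T)^{-1}$. So $\Lambda_k$ equals the corresponding quantity of the mirror network, to which the first part applies. ∎

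## 3 The dynamics of heavy solitons

### 3.1 Conservation of the shape

**Theorem 1.** *Let $\sigma=\pm1$. All constants below depend only on $M$ and $N$.*

*(a) In every collision, the sum of the $m^+_{ij}$ over any $k\le n$ rows, or over any $k\le n$ columns, is at most $G_k(m^-)+L_k\ln4$.*

*(b) If $m^-$ and $m^+$ both have gap at least $g\ge g_0$, then $\ell_k(m^+)=\ell_k(m^-)+O(e^{-g/2})$ for all $k$.*

*(c) There is a constant $\kappa$ with the following property. For any two nonnegative matrices $m,m'$ of the same shape, there are boundaries and a solution such that $|m^-_{ij}-m_{ij}|\le\kappa$ and $|m^+_{ij}-m'_{ij}|\le\kappa$ for all $i,j$.*

*Proof.* (a) Consider the network of $K^+$. Its matrix $T$, or $\hat T$ if $\sigma=+1$, is triangular with diagonal entries $\exp(\frac12\sum_jm^+_{ij})$. The product of any $k$ of these is a principal minor, so it is at most $e^{\Lambda_k/2}$. Now use (2.7) for $K$. The statement for columns follows by transposing $K^+$.

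(b) Apply (2.8) to $K$ and to $K^+$.

(c) We use the orientation of $\sigma=-1$; for $\sigma=+1$ reverse the columns. Fix a large $g_1$ depending only on $M,N$. We modify $m$ and $m'$ three times, each time by a bounded amount.

First we open the gaps. Let $e$ be a matrix with entries $1,2,4,\dots,2^{MN-1}$, and replace $m$ by $m+\tau g_1e$ with $\tau\ge1$. The difference between the masses of two distinct bands is affine in $\tau$, with slope of modulus at least $g_1$. It is therefore smaller than $g_1$ in modulus only on an interval of length at most $2$. There are at most $4^{MN}$ pairs of bands, so a bounded $\tau$ gives gap at least $g_1$. Do the same for $m'$. The two vectors $(G_k)$ now differ by a bounded amount.

Next we restore the equality of the shapes. For $l\le n$, every $k$-band has exactly $\min(k,l)$ cells on the diagonal $i-j=l-N$. Adding $y_l$ to all cells of that diagonal, for each $l$, adds $(Ay)_k$ to the mass of every $k$-band. Here $A_{kl}=\min(k,l)$ is an invertible matrix. Write
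$$
A^{-1}\bigl(G(m')-G(m)\bigr)=y^+-y^-,\qquad y^\pm\ge0 .
$$
Add $y^+$ to $m$ and $y^-$ to $m'$ in this way. The shapes now agree, and the gaps have not decreased.

Finally we match the singular values. Let $K$ have masses $m$ and zero phases. For $y\in[-1,1]^n$, let $K'(y)$ have zero phases and masses $m'$ shifted by $y$ along the same diagonals. By (2.8),
$$
\Lambda(K'(y))-\Lambda(K)=Ay+r(y),
$$
where $r$ is continuous and $O(e^{-g_1/2})$. For $g_1$ large, the map $y\mapsto-A^{-1}r(y)$ sends the cube into itself. At a Brouwer fixed point $K'$ and $K$ have the same singular values, so $K'=UKV^T$ with $U,V$ unitary.

An arbitrarily small change makes $U$ and $V$ admissible, and the masses depend continuously on them. Proposition 1 supplies the boundaries, since diagonal unitary factors on the left do not affect the masses. ∎

In (c) the boundaries are adapted to the masses. In the next two subsections they are fixed. We write $G_k,\ell_k$ for $G_k(m^-),\ell_k(m^-)$, and put
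$$
E_{ij}=\sum_{r\le i,\,s\le j}m^+_{rs},\qquad \nabla E_{ij}:=E_{ij}-E_{i-1,j}-E_{i,j-1}+E_{i-1,j-1}=m^+_{ij}.
$$

### 3.2 Fusion of solitons for $\sigma=-1$

With $k=\min(i,j)$, define
$$
B_{ij}=\ln\sum_{I\subset[i],\,|I|=k}|\det U_{I,I_k}|^2+\ln\sum_{J\subset[j],\,|J|=k}|\det V_{J,J_k}|^2,
$$
and $B_{ij}=0$ if $k=0$. These numbers are finite by admissibility and depend only on the boundaries. They vanish when $C$ and $D$ are diagonal.

**Theorem 2.** *Let $\sigma=-1$, and fix any boundaries as in Section 1.3.*

*(a) As $g=g(m^-)\to\infty$, uniformly in the incoming masses and phases,*
$$
m^+_{ij}=\delta_{ij}\,\ell_i+\nabla B_{ij}+O(e^{-g/2}). \tag{3.1}
$$

*(b) Assume only that all $m^-_{ij}\ge m_0>0$. There is a constant $\kappa$, depending only on $m_0$ and the boundaries, such that for every $x\ge0$*
$$
\max_{i,j}|m^+_{ij}-\delta_{ij}\ell_i|\le\kappa+x
$$
*outside a fraction at most $n\,2^{MN}e^{-x/16}$ of the incoming phases.*

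*Proof.* Put $k=\min(i,j)$ and note that $\nabla G_{\min(i,j)}=\delta_{ij}\ell_i$. By (2.2) and the Cauchy–Binet formula,
$$
e^{E_{ij}}=\sum_{I\subset[i],\ J\subset[j],\ |I|=|J|\le k}|\det K^+_{I,J}|^2, \tag{3.2}
$$
$$
\det K^+_{I,J}=\sum_{I',J'}\det U_{I,I'}\,\det V_{J,J'}\,\det K_{I',J'}. \tag{3.3}
$$

(a) By Lemma 3, the minors of size less than $k$ contribute $O(e^{G_k-g})$ to (3.2). For size $k$, the terms of (3.3) other than $(I',J')=(I_k,J_k)$ contribute $O(e^{(G_k-g)/2})$. Therefore
$$
e^{E_{ij}}=e^{G_k}\bigl(e^{B_{ij}}+O(e^{-g/2})\bigr).
$$
Taking logarithms and applying $\nabla$ gives (3.1).

(b) The corner $K^+_{[i],[j]}$ has $k$ singular values, bounded by $s_1,\dots,s_k$ respectively. Hence, for all phases,
$$
E_{ij}\le\Lambda_k\le G_k+L_k\ln4 .
$$

For the lower bound, (3.2) gives $E_{ij}\ge\ln|p_k|^2$, where $p_k=\det K^+_{[k],[k]}$. Expand $p_k$ by (3.3). In all configurations that occur, the right ends of the horizontal wires and the bottom ends of the vertical wires are empty. By (iii), distinct configurations give distinct monomials.

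By (ii), the monomial of a heaviest band has a coefficient $a_k$ with
$$
|a_k|^2\ge|\det U_{[k],I_k}\det V_{[k],J_k}|^2\,(1-e^{-m_0})^{L_k}\,e^{G_k}.
$$
The two determinants are nonzero by admissibility. Apply Lemma 2 to $p_1,\dots,p_n$. Outside a fraction $n2^{MN}e^{-y/8}$ of the phases we obtain
$$
-\kappa_1-y\le E_{ij}-G_k\le\kappa_1\qquad\text{for all }i,j,
$$
with $\kappa_1$ depending only on $m_0$ and the boundaries. Applying $\nabla$ gives the claim, with $\kappa=4\kappa_1$ and $x=2y$. ∎

Formula (3.1) separates the roles of the data. The leading masses $\ell_i$ depend only on the incoming masses. The off-diagonal solitons retain, in the limit, only masses dictated by the boundaries. For diagonal $C$ and $D$ they are annihilated up to an exponentially small remainder.

### 3.3 Spreading of mass for $\sigma=+1$

We now assume
$$
\det V_{J_b,\{a+1,\dots,a+b\}}\neq0\qquad(a\ge0,\ b\ge1,\ a+b\le n). \tag{3.4}
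$$
The matrix $V$ is real analytic in $D$ and, up to phases on the left, takes every admissible value. Hence (3.4) holds for an open dense set of $D$.

**Theorem 3.** *Let $\sigma=+1$, fix boundaries satisfying (3.4), and let all $m^-_{ij}\ge m_0>0$. Put $d=M-i+N-j$. There is a constant $\kappa$, depending only on $m_0$ and the boundaries, such that for every $x\ge0$*
$$
\max_{i,j}\bigl|m^+_{ij}-(\ell_{d+1}-\ell_{d+2})\bigr|\le\kappa+x
$$
*outside a fraction at most $(n+1)^2\,2^{MN}e^{-x/16}$ of the incoming phases.*

*Proof.* Put $a=M-i$ and $b=N-j$, and suppose first that $1\le d=a+b\le n$. Let
$$
H=\begin{pmatrix}1&K\\K^\dagger&1\end{pmatrix},\qquad \mathcal U=\operatorname{diag}(U,\bar V).
$$
By (2.2), the numbers $e^{-E_{ij}}$ are principal minors of $\mathcal UH\mathcal U^\dagger$, and $\det H=e^{-G_n}$. By Jacobi's identity, $e^{G_n-E_{ij}}$ is the principal minor of $\mathcal UH^{-1}\mathcal U^\dagger$ on the indices $I_a$ of the first block and $J_b$ of the second.

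The $d$ largest eigenvalues of $H^{-1}$ are $(1-s_r)^{-1}\le2(1-s_r^2)^{-1}$. So (2.7) gives
$$
G_n-E_{ij}\le G_d+L_d\ln4+d\ln2. \tag{3.5}
$$

For the opposite bound, let $\mathcal B=(\hat T,\hat K)$. By (2.5) and (2.6), $H^{-1}=\mathcal B^\dagger\mathcal B+\operatorname{diag}(0,1)$. Hence $e^{G_n-E_{ij}}\ge|p|^2$, where $p$ is the minor of $\mathcal B\,\mathcal U^\dagger$ with rows $I_d$ and columns $I_a,J_b$:
$$
p=\sum_{|I'|=a,\ |J'|=b}\overline{\det U_{I_a,I'}}\;\det V_{J_b,J'}\;\det\mathcal B_{I_d,(I',J')} .
$$
The last factor is a minor of the mirror network. Its paths enter from the left in rows $I'$ and from the top in columns $J'$, and they leave on the right in rows $I_d$. The outputs are the same in all terms, so by (iii) distinct configurations give distinct monomials.

Take a heaviest $d$-band of the mirror network. Its $r$-th path starts at $(1,r)$. The $d$ paths occupy all $d$ cells whose coordinates add up to $d+1$. This forces the $r$-th path to descend vertically to $(d+1-r,r)$.

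For each $r\le a$, replace the part of this path ending at $(a+1-r,r)$ by the horizontal segment that reaches the same cell from the left edge. The new paths are disjoint and cover the same cells as before. They form a configuration with $I'=[a]$ and $J'=\{a+1,\dots,d\}$.

By admissibility of $U$, by (3.4) and by (ii), its coefficient in $p$ has squared modulus at least a positive constant times $e^{G_d}$. Apply Lemma 2 to each pair $(a,b)$ and combine with (3.5). Outside a fraction $(n+1)^22^{MN}e^{-y/8}$ of the phases,
$$
-\kappa_1\le E_{ij}-(G_n-G_d)\le\kappa_1+y. \tag{3.6}
$$

For $d=0$, (3.6) is trivial. For $d>n$ we have $G_d=G_n$ and $0\le E_{ij}\le E_{i'j'}$, where $i'\ge i$ and $j'\ge j$ are chosen with $M-i'+N-j'=n$. So (3.6) holds for all $i,j$. Since
$$
\nabla(G_n-G_d)=-G_d+2G_{d+1}-G_{d+2}=\ell_{d+1}-\ell_{d+2},
$$
the theorem follows with $\kappa=4\kappa_1$ and $x=2y$. ∎

The heavy outgoing solitons are thus confined to a triangle of $n(n+1)/2$ crossings. Their masses agree along each antidiagonal, up to a bounded error.

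### 3.4 The four-soliton solution and its resonances

The case $M=N=2$ illustrates the laws and shows why their hypotheses are needed. Take $C$ and $D$ diagonal, so that $K^+=\Omega K\Omega$. The network gives
$$
K=\begin{pmatrix}z_{11}&c_{11}z_{12}\\ c_{11}z_{21}&c_{12}c_{21}z_{22}-\sigma z_{12}\bar z_{11}z_{21}\end{pmatrix},\qquad m^+_{11}=-\sigma\ln(1-\sigma|K_{22}|^2).
$$

For $\sigma=-1$, Theorem 2(a) reads
$$
m^+=\begin{pmatrix}m^-_{12}+m^-_{21}+\max(m^-_{11},m^-_{22})&0\\0&\min(m^-_{11},m^-_{22})\end{pmatrix}+O(e^{-g/2}),
$$
where $g$ is the least of the four incoming masses and $|m^-_{11}-m^-_{22}|$.

On the resonance $m^-_{11}=m^-_{22}$, the two terms of $K_{22}$ can nearly cancel. If $z_{22}=-z_{11}$ and $z_{12}=z_{21}$ are real, then $K_{22}=-z_{11}$, and $m^+=m^-$ however large the masses are. So the exceptional phases in Theorem 2(b) do exist.

If $m^-_{22}=0$, then
$$
e^{m^+_{11}}=1+(e^{m^-_{11}}-1)(e^{m^-_{12}}-1)(e^{m^-_{21}}-1).
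$$
Two heavy solitons at $(1,2)$ and $(2,1)$ do not fuse when they are alone. They do fuse in the presence of a third soliton of any fixed positive mass. This is why a lower bound $m_0$ is required.

Finally, let $\sigma=+1$ and let all incoming masses equal a large $L$. Then $|K_{22}|=1-O(e^{-L})$, so $m^+_{11}\ge L-O(1)$ for all phases, whereas the law of Theorem 3 would make $m^+_{11}$ bounded. Here $V=\Omega$ violates (3.4). A condition on the boundaries is therefore necessary for $\sigma=+1$, although none is needed for $\sigma=-1$.
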